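\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\hd}{\mathcal{H}^{d-1}}
\newcommand{\Ld}{\mathcal{L}^d}
\newcommand{\sm}{\setminus}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\res}{\,\llcorner\,}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cont}{cont}

\title[Non-local approximation of cohesive and brittle energies]{Non-local approximation of cohesive and brittle fracture energies in $GBD$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

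\begin{abstract}
The $\Gamma$-limit of non-local functionals depending on local averages of a convex function $W$ of the symmetrized gradient is determined without the assumption of $p$-growth for some $p>1$. In the endpoint case $p=1$ the limit is a cohesive energy, with a Cantor term and a bounded surface density, whose domain is the whole of $GBD$. For superlinear doubling $W$, however close to linear, the limit is the Griffith functional. The proof also shows that every $GBD$ function agrees with a $BD$ function outside a set of small $(d-1)$-dimensional content, and is therefore approximately differentiable almost everywhere.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper deals with the behaviour, as $\e\to0$, of non-local energies of the form
\begin{equation}\label{eq:intro}
\frac1\e\int_\Omega f\Big(\e\fint_{B_\e(x)\cap\Omega}W(\E u(y))\dd y\Big)\dd x .
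\end{equation}
Here $\Omega\subset\R^d$ is a bounded Lipschitz open set, $\E u$ is the symmetrized gradient of a displacement $u:\Omega\to\R^d$, $W$ is convex, and $f$ is non-decreasing, with slope $\alpha$ at the origin and limit $\beta$ at infinity. Such energies describe a material which stops carrying additional load where the strain energy, averaged on a length $\e$, is of order $1/\e$. They are used as regularizations of variational models of fracture \cite{FM}.

The scheme is due to Braides and Dal Maso \cite{BDM}, who approximated the Mumford--Shah functional in this way. For scalar $u$, it was extended to anisotropic energies in \cite{CT} and, by letting $f$ depend on $\e$, to surface terms depending on the jump in \cite{BG}. The scalar problem with \emph{linear} growth was solved by Lussardi and Vitali \cite{LV}, see also \cite{LM}. There the limit is cohesive: it contains a Cantor term, and its surface density is the non-local energy of a sharp planar jump.

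In linearized elasticity the first result is Negri's \cite{Negri}, for $W(M)=|M|^p$ in $SBD$. Scilla and Solombrino \cite{SS} proved that, if $W$ is convex with $p$-growth and $p>1$, then \eqref{eq:intro} $\Gamma$-converges in $L^1$ to the Griffith functional
\begin{equation}\label{eq:griffith}
\alpha\int_\Omega W(\E u)\dd x+2\beta\,\hd(J_u)
\end{equation}
on Dal Maso's space $GSBD^p$ \cite{DM}. Anisotropic kernels were treated in \cite{FSS}. The most general result we know of is that of Marziani and Solombrino \cite{MS}, which allows for non-radial kernels, convergence in measure, and heterogeneous non-convex densities. A different non-local scheme, based on finite differences, is studied in \cite{ADKT}.

The papers \cite{SS,FSS,MS} all assume $p$-growth with $p>1$, and they use it for both bounds. The lower bounds rest on weak compactness of the strains in $L^p$ or on the Korn inequality of \cite{CCS}, and the upper bounds on the density theorem of \cite{CC}. For $p=1$ the strains concentrate and Korn's inequality is false. Truncations and the coarea formula, the usual substitutes in the scalar case, are not available either. Moreover, the natural domain of the limit is $GBD$, where a Cantor part was defined only recently by Dal Maso and Donati \cite{DD}, who proposed this space for cohesive fracture. Recent $\Gamma$-convergence results for related energies are set in $BD$ \cite{DD2}, in antiplane shear \cite{ABS}, or involve the full gradient \cite{Col}.

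\emph{Our results:} We remove the restriction $p>1$. Theorem~\ref{thm:main} identifies the $\Gamma$-limit of \eqref{eq:intro}, in measure and in $L^1$, for every coercive convex $W$ satisfying the doubling condition in \eqref{eq:W}. The ball average may be replaced by a general kernel with convex support. There are exactly two regimes. If $W$ has linear growth, the limit is
\begin{equation}\label{eq:cohesive}
\alpha\int_\Omega W(\E u)\dd x+\alpha\int_\Omega W^\infty\Big(\frac{\mathrm dE^cu}{\mathrm d|E^cu|}\Big)\dd|E^cu|+\int_{J_u}\theta([u],\nu_u)\dd\hd
\end{equation}
on $GBD(\Omega)$. Otherwise $W$ is superlinear and the limit is \eqref{eq:griffith}. The second case contains the theorems of \cite{SS,FSS} for $d\ge2$, and it also covers densities such as $|M|\log(1+|M|)$.

The density $\theta$ is given by a cell formula. It behaves like $\alpha W^\infty([u]\odot\nu_u)$ for small jumps and tends to the Griffith toughness for large ones. The formula of the scalar theory survives for normal openings in the isotropic model, but it is false in general, because microstructure along the crack can lower the energy (Proposition~\ref{prop:theta}). We do not treat the heterogeneous densities of \cite{MS}, nor densities with different growth in different directions, such as that of Hencky plasticity.

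The main tool is Lemma~\ref{lem:fill}. It modifies a function near a union of small balls so as to obtain a $BD$ function, at a cost controlled by the strain in a neighbourhood of the balls \emph{with the balls themselves removed}. Applying it to a nested sequence of neighbourhoods makes the cost negligible, which gives the sharp lower bound for the first two terms in \eqref{eq:cohesive}. The same lemma yields a Lusin-type theorem in $GBD$ (Theorem~\ref{thm:lusin}), which reduces the upper bound to $BD$. It follows that $GBD$ functions have an approximate gradient almost everywhere, a question recorded as open in \cite[Introduction]{DD}. For $GSBD^p$ with $p>1$ this is known from \cite{CCS}.

Lemma~\ref{lem:fill} is a counterpart for $p=1$ of the approximation results for functions with small jump set in \cite{CFI,CCI,CCS}. The use of such a result in a non-local lower bound comes from \cite{MS}. Its proof combines a Whitney construction, as in Lipschitz truncation \cite{AF}, with a variant of the rigidity estimate of Chambolle, Conti and Francfort \cite{CCF}, which was extended to $GBD$ in \cite{CC2}. For the surface term we use the blow-up method \cite{FoMu} and De Giorgi's averaging argument.

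\emph{Outline of the paper:} Section~\ref{sec:prel} contains the preliminaries, the filling lemma and the Lusin-type theorem. The main results are stated in Section~\ref{sec:model}. Compactness is proved in Section~\ref{sec:comp}, the lower bound in Section~\ref{sec:below}, and the upper bound in Section~\ref{sec:above}.

\section{Notation and preliminary results}\label{sec:prel}

\subsection{Notation}
Throughout, $d\ge2$ and $\Omega\subset\R^d$ is a bounded open set with Lipschitz boundary. We write $|E|=\Ld(E)$, $B_r=B_r(0)$ and $a\odot b=\frac12(a\otimes b+b\otimes a)$. Matrices carry the Euclidean norm. A \emph{rigid motion} is an affine map with skew-symmetric gradient. For $\nu\in S^{d-1}$ we fix an open unit cube $Q^\nu_1=Q_1^{-\nu}$, centred at $0$ and with two faces orthogonal to $\nu$. We set $Q^\nu_r=rQ_1^\nu$ and $Q_r^\nu(x)=x+Q^\nu_r$. Positive constants $c,C$ may change from line to line.

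A \emph{family} $\B$ is an at most countable collection of open balls $B_{r_i}(x_i)$. We set
\[
\|\B\|:=\sum_ir_i^{d-1},\qquad U(\B):=\bigcup_iB_{r_i}(x_i),\qquad t\B:=\{B_{tr_i}(x_i)\}_i ,
\]
and $\cont(E):=\inf\{\|\B\|:E\subset U(\B)\}$. Then $|U(\B)|\le C\|\B\|^{d/(d-1)}$ and $\cont(E)\le C\hd(E)$.

A finite measure is called \emph{diffuse} if it vanishes on the sets that are $\sigma$-finite for $\hd$. If $\mu$ is any finite positive measure, then by \cite[Theorem 2.56]{AFP}
\begin{equation}\label{eq:dens}
\mu(\overline B_s(x))=o(s^{d-1})\quad\text{as }s\to0
\end{equation}
outside such a $\sigma$-finite set, and also at $\hd$-a.e.\ point of any $\mu$-null Borel set. Finally, if $a$ is affine and $R\ge1$, then
\begin{equation}\label{eq:affine}
|\{|a|\le m\}\cap B_s(x)|\ge\tfrac12|B_s|\quad\Longrightarrow\quad |a|\le C(d,R)\,m\ \text{ on }B_{Rs}(x).
\end{equation}

\subsection{$BD$, $GBD$ and $GSBD$ functions}
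For $\xi\in S^{d-1}$ and $y\in\Pi^\xi:=\xi^\perp$, let $E_{\xi,y}:=\{t:y+t\xi\in E\}$ and $u^{\xi,y}(t):=\langle u(y+t\xi),\xi\rangle$. Let $A$ be a bounded open set.

\begin{defn}[\cite{DM}]
A measurable $u:A\to\R^d$ belongs to $GBD(A)$ if there is a finite positive measure $\lambda_u$ such that, for every $\xi$, we have $u^{\xi,y}\in BV_{\rm loc}(A_{\xi,y})$ for a.e.\ $y$ and
\[
\int_{\Pi^\xi}\Big(|Du^{\xi,y}|(E_{\xi,y}\sm J^1_{u^{\xi,y}})+\#(E_{\xi,y}\cap J^1_{u^{\xi,y}})\Big)\dd y\le\lambda_u(E)
\]
for all Borel $E\subset A$. Here $J^t_v:=\{x\in J_v:|[v](x)|\ge t\}$, and $[v]=v^+-v^-$. If a.e.\ slice in every direction is in $SBV_{\rm loc}$, then $u\in GSBD(A)$.
\end{defn}

Jump sets and traces are defined by approximate limits. We use the following facts on $u\in GBD(A)$.
\begin{enumerate}
\item[(G1)] The set $J_u$ is countably rectifiable and $u$ has an approximate symmetric gradient $\E u\in L^1$. For every $\xi$ and a.e.\ $y$, the absolutely continuous part of $Du^{\xi,y}$ has density $\langle\E u(y+t\xi)\xi,\xi\rangle$, and every $t\in J_{u^{\xi,y}}$ satisfies $y+t\xi\in J_u$ and $|[u^{\xi,y}](t)|\le|[u](y+t\xi)|$ \cite[Theorems 6.2, 8.1, 9.1]{DM}.
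\item[(G2)] $\int_{J_u}\min\{|[u]|,1\}\dd\hd<\infty$; see \cite{AT} and \cite[Section 2]{DD}.
\item[(G3)] There is a measure $E^cu$ with values in $\R^{d\times d}_{sym}$, diffuse and singular with respect to $\Ld$, such that $\langle E^cu(E)\xi,\xi\rangle=\int_{\Pi^\xi}D^cu^{\xi,y}(E_{\xi,y})\dd y$ for all $\xi$ and all Borel $E$. It is the usual Cantor part if $u\in BD$, and it vanishes if and only if $u\in GSBD$. This is the measure $\mu^c_u$ of \cite{DD}.
\item[(G4)] Let $\psi\ge0$ be continuous and increasing, with $\psi(s)\to\infty$ as $s\to\infty$. If $\lambda_{u_n}(A)+\int_A\psi(|u_n|)\dd x$ is bounded, then a subsequence of $(u_n)$ converges a.e.\ to a function in $GBD(A)$ \cite[Theorem 11.1, Corollary 11.2]{DM}.
\end{enumerate}

\begin{defn}
A finite positive measure $\lambda$ on $A$ \emph{controls $u\in GBD(A)$ outside} a Borel set $Z$ if, for all $\xi\in S^{d-1}$ and all Borel $E\subset A$,
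\[
\int_{\Pi^\xi}|Du^{\xi,y}|\big((E\sm Z)_{\xi,y}\big)\dd y\le\lambda(E).
\]
\end{defn}

By (G1), $t\lambda_u$ controls $u$ outside $J^t_u$ for every $t\ge1$. If $u\in GSBD$, then $|\E u|\Ld$ controls $u$ outside $J_u$. If $u\in W^{1,1}$, then $|\E u|\Ld\res(A\sm Z)$ controls $u$ outside $Z$, for any $Z$.

For traces, extensions and the structure of $Eu$ in $BD$ we refer to \cite{Temam,ACDM}. The Poincar\'e--Korn inequality and the compact embedding into $L^1$ give the following fact.
\begin{enumerate}
\item[(B)] If $D$ is a ball, $|Ev_n|(D)$ is bounded, and $v_n$ converges in measure on a subset of $D$ of positive measure, then a subsequence converges in $L^1(D)$ to a function in $BD(D)$.
\end{enumerate}

Let $W$ be convex with $0\le W\le C|\cdot|$, and let $W^\infty(M):=\lim_{t\to\infty}W(tM)/t$. For a matrix-valued measure $\mu=g\Ld+\mu^s$ set
\[
W(\mu):=W(g)\Ld+W^\infty\big(\tfrac{\mathrm d\mu^s}{\mathrm d|\mu^s|}\big)|\mu^s| .
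\]
Then $\mu\mapsto W(\mu)(A)$ is weakly$^*$ lower semicontinuous, and $W(\zeta*\mu)\le\zeta*W(\mu)$ for every mollifier $\zeta$ \cite{GS,Temam}. For $u\in GBD$ we define the diffuse measure
\[
\Lambda_u:=W(\E u\,\Ld+E^cu).
\]

\subsection{Some lemmas}

\begin{lem}\label{lem:balls}
Let $A$ be a bounded open set and $m>0$.
\begin{enumerate}
\item[(i)] Let $\|\B\|<\infty$, and let $u,v\in GBD(A)$ agree a.e.\ in $A\sm U(\frac12\B)$. Then, on $A\sm U(\B)$, we have $\E u=\E v$ a.e., $E^cu=E^cv$, and the jump sets, normals and traces of $u$ and $v$ agree $\hd$-a.e.
\item[(ii)] If $\limsup_n\|\B_n\|=m_0<\infty$, there is a family $\B$ with $\|\B\|\le m_0$ such that $|A\cap U(\B_n)\sm U(\B)|\to0$ along a subsequence.
\item[(iii)] If $\Lambda\ge0$ is diffuse, the supremum of $\Lambda(U(\B))$ over all families with $\|\B\|\le m$ and radii at most $r$ tends to $0$ as $r\to0$.
\end{enumerate}
\end{lem}

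\begin{proof}
We start with an observation. Given $\B=\{B_{r_i}(x_i)\}$, let $\gamma_\B:=\sum_ir_i^{d-1}\delta_{x_i}$. If $x\notin U(2\B)$ and $B_{r_i}(x_i)$ meets $B_s(x)$, then $2r_i\le|x-x_i|<s+r_i$, so $r_i<s$ and $x_i\in B_{2s}(x)$. Hence, for $x\notin U(2\B)$,
\begin{equation}\label{eq:gamma}
\cont(U(\B)\cap B_s(x))\le\gamma_\B(B_{2s}(x)),\qquad|U(\B)\cap B_s(x)|\le Cs\,\gamma_\B(B_{2s}(x)).
\end{equation}

(i) Fix $\xi$. By the Borel--Cantelli lemma, a.e.\ line parallel to $\xi$ meets only finitely many balls of $\B$. On a.e.\ such line the slices of $u$ and $v$ agree in an open set containing the section of $A\sm U(\B)$. So their derivatives agree there, and (G1), (G3) give the first two claims. By \eqref{eq:gamma} for $\frac12\B$ and by \eqref{eq:dens}, the set $U(\frac12\B)$ has density zero at $\hd$-a.e.\ point outside $U(\B)$. This gives the last claim.

(ii) Discard the balls not meeting $A$ and order the others by decreasing radius. The $k$-th radius is at most $Ck^{-1/(d-1)}$. Thus the balls after the $k$-th have total volume at most $Ck^{-1/(d-1)}$, uniformly in $n$. Along a diagonal subsequence the $k$-th centre and radius converge for every $k$, where missing balls are given radius $0$. The limit balls of positive radius form the required family.

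(iii) Let $\eta>0$. By \eqref{eq:dens} and Egorov's theorem, for small $r$ there is a set $G$ with $\Lambda(\R^d\sm G)<\eta$ and $\Lambda(B_s(x))\le\eta s^{d-1}$ for $x\in G$ and $s\le2r$. A ball $B_{r_i}(x_i)$ meeting $G$ has measure at most $\eta(2r_i)^{d-1}$. Hence $\Lambda(U(\B))\le\eta(1+2^{d-1}m)$.
\end{proof}

The next lemma is a weak form of the estimates in \cite{CCF,CC2}. We need a bound that ignores the behaviour of $u$ in $Z$, so we repeat their argument.

\begin{lem}\label{lem:rigid}
There are $\tau\in(0,1)$ and $C$, depending only on $d$, with the following property. Let $B$ be a ball of radius $s$, let $\lambda$ control $u\in GBD(B)$ outside $Z$, and let $\cont(Z\cap B)\le\tau s^{d-1}$. Then there is a rigid motion $a$ such that
\[
|u-a|\le Cs^{1-d}\lambda(B)\quad\text{in }B\sm\omega,\qquad\text{where }|\omega|\le\tfrac14|B_{s/10}|.
\]
\end{lem}

\begin{proof}
By scaling, let $B=B_1$. Cover $Z\cap B$ by a family $\B$ with $\|\B\|\le2\tau$. Write the pairs $(x,x')\in B\times B$ as $x'=x+t\xi$, with $0<t<2$ and $\xi\in S^{d-1}$, and set $g(x,x'):=|\langle u(x')-u(x),\xi\rangle|$.

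For fixed $\xi$, the lines parallel to $\xi$ that meet $U(\B)$ fill a subset of $B$ of measure at most $C\tau$. On the other lines $g\le|Du^{\xi,y}|((B\sm Z)_{\xi,y})$ a.e. Integrating in polar coordinates, we find that outside a set of pairs of measure at most $C\tau$ the integral of $g$ is at most $C\lambda(B)$. With $m:=\lambda(B)/\tau$, the set $N:=\{g>m\}$ therefore has measure at most $C\tau$.

Fix $d+1$ small balls in $B$ such that the simplices with one vertex in each of them are uniformly non-degenerate. If $\tau$ is small, Fubini's theorem provides such vertices $x_0,\dots,x_d$ for which $(x_i,x_j)\notin N$ whenever $i\ne j$, and
\[
\omega:=\{x\in B:(x_i,x)\in N\text{ for some }i\}\quad\text{satisfies}\quad|\omega|\le C\tau\le\tfrac14|B_{1/10}| .
\]
Let $\tilde a$ be the affine map equal to $u$ at the vertices, and let $M:=\E\tilde a$. Then $|\langle M(x_i-x_j),x_i-x_j\rangle|\le2m$ for all $i,j$, so $|M|\le Cm$ by polarization.

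The map $a(x):=\tilde a(x)-Mx$ is a rigid motion, and $w:=u-a$ satisfies $|w(x_i)|\le Cm$. For $x\in B\sm\omega$ we have $|\langle w(x)-w(x_i),x-x_i\rangle|\le2m$, hence $|\langle w(x),x-x_i\rangle|\le Cm$ for all $i$. By subtraction $|\langle w(x),x_i-x_0\rangle|\le Cm$ for all $i$, and so $|w(x)|\le Cm$.
\end{proof}

\begin{lem}[Filling lemma]\label{lem:fill}
There is $C_0=C_0(d)\ge1$ and, for every $\kappa\in(0,1)$, there is $\delta_0=\delta_0(d,\kappa)>0$ with the following property. Let $D=B_r(x_0)$ and $D'=B_{\kappa r}(x_0)$. Let $\lambda$ control $u\in GBD(D)$ outside $U(\B)$, where $\|\B\|\le\delta_0r^{d-1}$. Then there are a family $\B'$ and a function $v\in BD(D')$ such that
\begin{enumerate}
\item[(i)] $U(\B)\subset U(\B')$ and $\|\B'\|\le C_0\|\B\|$;
\item[(ii)] $v=u$ a.e.\ in $D'\sm U(\frac12\B')$;
\item[(iii)] $|Ev|(D'\cap U(\B'))\le C_0\,\lambda(D\cap U(\B'))$.
\end{enumerate}
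\end{lem}

\begin{proof}
\textbf{Step 1: the family $\B'$.} Let $\tau':=22^{1-d}\tau$, and consider the open set
\[
V:=\{x\in\R^d:\gamma_\B(B_s(x))>\tau's^{d-1}\text{ for some }s>0\}.
\]
It contains $U(2\B)$, because $\tau'<2^{1-d}$. Vitali's covering lemma gives a disjoint family $\B''$, made of balls as in the definition of $V$, with $V\subset U(5\B'')$. Disjointness gives $\|\B''\|\le\|\B\|/\tau'$. Thus $\B':=10\B''$ satisfies (i), and $V\subset U(\frac12\B')$.

In particular $|V|\le C\|\B\|^{d/(d-1)}$, and hence $\dist(\cdot,\R^d\sm V)\le C\|\B\|^{1/(d-1)}$. We choose $\delta_0$ so that $|V|<|D'|$ and $\dist(\cdot,\R^d\sm V)\le(1-\kappa)r$.

\textbf{Step 2: smooth approximations.} For $0<h<(1-\kappa)r$ let
\[
\ell(x):=\tfrac1{100}\max\{\dist(x,\R^d\sm V),h\}.
\]
Take a maximal set of points $y_i\in\overline{D'}$ such that the balls $B_{\ell_i/5}(y_i)$ are disjoint, where $\ell_i:=\ell(y_i)$. This set is finite. Put $B_i^*:=B_{10\ell_i}(y_i)\subset D$, and write $i\sim j$ if $B_{2\ell_i}(y_i)$ meets $B_{2\ell_j}(y_j)$.

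Since $\ell$ is $\frac1{100}$-Lipschitz, we have $\frac9{11}\le\ell_i/\ell_j\le\frac{11}9$ whenever $B_i^*$ meets $B_j^*$. Consequently the $B^*_i$ have bounded overlap, and $B_{2\ell_i}(y_i)\subset B_j^*$ for $i\sim j$. By maximality the balls $B_{\ell_i}(y_i)$ cover $\overline{D'}$. Let $(\varphi_i)$ be a smooth partition of unity on $\overline{D'}$, with $\varphi_i$ supported in $B_{2\ell_i}(y_i)$ and $|\nabla\varphi_i|\le C/\ell_i$.

Each $B_i^*$ lies in $B_{110\ell_i}(x)$ for some $x\notin V$. By \eqref{eq:gamma},
\[
\cont(U(\B)\cap B_i^*)\le\tau'(220\ell_i)^{d-1}=\tau(10\ell_i)^{d-1}.
\]
Lemma~\ref{lem:rigid} in $B_i^*$ thus provides a rigid motion $a_i$. If $i\sim j$, the bounds for $u-a_i$ and $u-a_j$ hold together on at least half of $B_{2\ell_i}(y_i)$. By \eqref{eq:affine},
\[
|a_i-a_j|\le C\ell_i^{1-d}\big(\lambda(B_i^*)+\lambda(B_j^*)\big)\quad\text{on }B_{2\ell_i}(y_i).
\]
Set $v_h:=\sum_j\varphi_ja_j$. In $D'\cap B_{\ell_i}(y_i)$ we have $\E v_h=\sum_{j\sim i}\nabla\varphi_j\odot(a_j-a_i)$, so that
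\begin{equation}\label{eq:local}
\int_{D'\cap B_{\ell_i}(y_i)}|\E v_h|\dd x\le C\sum_{j\sim i}\lambda(B_j^*).
\end{equation}
In particular $\int_{D'}|\E v_h|\dd x\le C\lambda(D)$.

\textbf{Step 3: the limit $h\to0$.} Let $x\in D'\sm V$ be a point where $u$ is approximately continuous and $\lambda(B_h(x))=O(h^d)$. Almost every point of $D'\sm V$ has these properties. If $\varphi_i(x)\neq0$, then $\dist(y_i,\R^d\sm V)<2\ell_i$, which forces $\ell_i=h/100$. Hence $|a_i-u(x)|=o(1)$ on half of $B_i^*$, and by \eqref{eq:affine} on all of it. So $v_h\to u$ a.e.\ in $D'\sm V$. By (B), a subsequence converges in $L^1(D')$ to some $v\in BD(D')$, which satisfies (ii).

Let $O\subset\subset D'\cap U(\B')$ be open, and sum \eqref{eq:local} over the balls $B_{\ell_i}(y_i)$ meeting $O$. If a ball $B_j^*$ in this sum has $\ell_j>h/100$, it is contained in $V$. Otherwise it lies within distance $h$ of $O$. For small $h$ all these balls are therefore contained in $D\cap U(\B')$. By bounded overlap and lower semicontinuity, $|Ev|(O)\le C\lambda(D\cap U(\B'))$. This proves (iii).
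\end{proof}

\subsection{A Lusin-type theorem in $GBD$}

\begin{thm}\label{thm:lusin}
Let $u\in GBD(\Omega)$ and $\eta>0$. There are $v\in BD(\Omega)$ and a family $\B$ with $\|\B\|<\eta$ such that $u=v$ a.e.\ in $\Omega\sm U(\frac12\B)$. In particular, $u$ is approximately differentiable a.e.\ in $\Omega$.
\end{thm}

\begin{proof}
Take $R$ with $\Omega\subset B_R$, and extend $u$ by $0$. Almost every line in a given direction meets $\partial\Omega$ in finitely many points, and the integral of their number is at most $\hd(\partial\Omega)$. So the extension is in $GBD(B_{2R})$, with the measure $\lambda_u+\hd\res\partial\Omega$.

For the extended function, (G2) gives $\hd(J_u^t)\to0$ as $t\to\infty$. For large $t$ we can thus cover $J_u^t$ by a family $\B_0$ with $\|\B_0\|$ as small as we wish. The finite measure $t\lambda_u$ controls $u$ outside $U(\B_0)$, and Lemma~\ref{lem:fill} with $\kappa=\frac12$ gives $v$ and $\B$.

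Functions in $BD$ are approximately differentiable a.e.\ \cite[Theorem 7.4]{ACDM}. Hence so is $u$ at a.e.\ point of $\{u=v\}$, and $|\{u\ne v\}|\le C\eta^{d/(d-1)}$.
\end{proof}

The last assertion is local, so it holds on any bounded open set.

\subsection{$\Gamma$-convergence}
Let $L^0(\Omega;\R^d)$ be the space of measurable functions with the convergence in measure. We say that $F_\e$ $\Gamma$-converges to $F$ if two conditions hold. First, $F(u)\le\liminf_jF_{\e_j}(u_j)$ whenever $\e_j\to0$ and $u_j\to u$. Second, every $u$ has a recovery sequence, that is, $u_\e\to u$ with $\limsup_{\e\to0}F_\e(u_\e)\le F(u)$. We shall use
\begin{equation}\label{eq:Fpp}
F''(u):=\inf\Big\{\limsup_{\e\to0}F_\e(u_\e):\ u_\e\text{ Lipschitz},\ u_\e\to u\Big\},
\end{equation}
where the convergence is either in measure or in $L^1$. By a diagonal argument the infimum is attained, and $F''$ is lower semicontinuous for the chosen convergence.

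\section{The non-local model and main results}\label{sec:model}

Let $f:[0,\infty)\to[0,\infty)$ be non-decreasing, with
\begin{equation}\label{eq:f}
\lim_{t\to0^+}\frac{f(t)}t=\alpha\in(0,\infty),\qquad f(\infty):=\lim_{t\to\infty}f(t)=\beta\in(0,\infty).
\end{equation}
Then $c\min\{t,1\}\le f(t)\le C\min\{t,1\}$. Let $\rho:\R^d\to[0,\infty)$ be bounded and lower semicontinuous, with
\begin{equation}\label{eq:rho}
\int_{\R^d}\rho\dd x=1,\qquad S:=\{\rho>0\}\text{ convex},\qquad0\in S\subset B_1 .
\end{equation}
For bounded $S$ the last inclusion is only a normalization. We fix $r_\rho\in(0,\frac12)$ with $\rho\ge c$ on $B_{2r_\rho}$. We set $\rho_\e:=\e^{-d}\rho(\cdot/\e)$, and denote the width of $S$ by
\[
\phi_\rho(\nu):=\sup\{\langle x-y,\nu\rangle:x,y\in S\}.
\]

Let $W:\R^{d\times d}_{sym}\to[0,\infty)$ be convex and such that, for some $L>0$,
\begin{equation}\label{eq:W}
\begin{gathered}
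W(0)=0,\qquad\lim_{|M|\to\infty}W(M)=\infty,\\
W(M)\le L(1+W(N))\quad\text{whenever }|M|\le2|N| .
\end{gathered}
\end{equation}
The last two conditions hold if $W$ has $p$-growth for some $p\in[1,\infty)$. By convexity $W(M)\ge c|M|-C$, and $W(tM)/t$ is non-decreasing in $t$. Comparing $W(M)$ with $W(|M|N_0)$ for a fixed unit matrix $N_0$, we see that there are only two cases. Either $W$ is \emph{superlinear}, that is, $W(M)/|M|\to\infty$ as $|M|\to\infty$. Or $W$ has \emph{linear growth}, that is,
\[
W\le W^\infty,\qquad c|M|\le W^\infty(M)\le C|M| .
\]
In the second case $W$ and $W^\infty$ are Lipschitz.

For $u\in W^{1,1}(\Omega;\R^d)$ and $0<\e<1$ we define
\begin{equation}\label{eq:Fe}
F_\e(u):=\frac1\e\int_\Omega f\Big(\e\,m_\e(x)\int_\Omega\rho_\e(x-y)W(\E u(y))\dd y\Big)\dd x ,
\end{equation}
and $F_\e:=+\infty$ elsewhere on $L^0(\Omega;\R^d)$. Here $m_\e$ is any measurable weight with $1\le m_\e\le C$ and $m_\e(x)=1$ if $\dist(x,\partial\Omega)\ge\e$. The choice $m_\e=1$ is that of \cite{FSS,MS}. The choice $\rho=\chi_{B_1}/|B_1|$, $m_\e(x)=|B_\e|/|B_\e(x)\cap\Omega|$ gives \eqref{eq:intro}, and then $\phi_\rho=2$.

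For $W$ with linear growth we introduce a cell problem. Fix a smooth radial mollifier $\zeta$ supported in $B_1$. For $z\in\R^d$ and $\nu\in S^{d-1}$ let
\[
u_{z,\nu}:=z\,\chi_{\{\langle x,\nu\rangle>0\}},\qquad v_{z,\nu}(x):=\zeta*u_{z,\nu}(x)=z\,q(\langle x,\nu\rangle).
\]
The profile $q$ is smooth and non-decreasing, with $q=0$ on $(-\infty,-1]$ and $q=1$ on $[1,\infty)$. For Lipschitz $v:\R^d\to\R^d$ set
\[
H(v,A):=\int_Af\big(\rho*W^\infty(\E v)\big)\dd x ,
\]
and define
\begin{equation}\label{eq:theta}
\theta(z,\nu):=\inf\Big\{\frac{H(v,Q_T^\nu)}{T^{d-1}}:\ T\ge4,\ v\text{ Lipschitz},\ v=v_{z,\nu}\text{ outside }Q^\nu_{T-2}\Big\}.
\end{equation}
Note that $\theta(-z,-\nu)=\theta(z,\nu)$. The main result of the paper is the following.

\begin{thm}\label{thm:main}
Assume \eqref{eq:f}, \eqref{eq:rho} and \eqref{eq:W}.
\begin{enumerate}
\item[(i)] If $F_\e(u_\e)\le C$ along a sequence $\e\to0$, there are $\overline u_\e\in SBV(\Omega;\R^d)$ with $\overline u_\e-u_\e\to0$ in measure and
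\[
\int_\Omega W(\E\overline u_\e)\dd x+\hd(J_{\overline u_\e})\le CF_\e(u_\e).
\]
If also $\int_\Omega\psi(|u_\e|)\dd x\le C$ for some $\psi$ as in {\rm(G4)}, then a subsequence of $(u_\e)$ converges in measure to a function in $GBD(\Omega)$.
\item[(ii)] If $W$ has linear growth, then $F_\e$ $\Gamma$-converges in $L^0(\Omega;\R^d)$ to the functional $F$ given by \eqref{eq:cohesive} on $GBD(\Omega)$ and by $+\infty$ elsewhere. It is finite on all of $GBD(\Omega)$.
\item[(iii)] If $W$ is superlinear, then $F_\e$ $\Gamma$-converges in $L^0(\Omega;\R^d)$ to
\[
F(u)=\begin{cases}\displaystyle\alpha\int_\Omega W(\E u)\dd x+\beta\int_{J_u}\phi_\rho(\nu_u)\dd\hd&\text{if }u\in GSBD(\Omega),\\ +\infty&\text{otherwise.}\end{cases}
\]
\item[(iv)] In both cases the recovery sequences can be taken Lipschitz, and convergent in $L^1$ if $u\in L^1(\Omega;\R^d)$. Hence {\rm(ii)} and {\rm(iii)} also hold in $L^1(\Omega;\R^d)$, and with any $W^{1,p}$ in place of $W^{1,1}$ in \eqref{eq:Fe}.
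\end{enumerate}
\end{thm}

To describe $\theta$ we compare it with the energy of a sharp planar jump,
\[
\theta_{\rm flat}(z,\nu):=\int_\R f\big(W^\infty(z\odot\nu)\,\rho^\nu(t)\big)\dd t,\qquad\rho^\nu(t):=\int_{\Pi^\nu}\rho(y+t\nu)\dd y .
\]
This is the analogue of the surface density in the scalar theory \cite{LV}.

\begin{prop}\label{prop:theta}
Let $W$ have linear growth.
\begin{enumerate}
\item[(i)] $\theta$ is continuous, and $c\min\{|z|,1\}\le\theta(z,\nu)\le\min\{C|z|,\beta\phi_\rho(\nu)\}$.
\item[(ii)] If $z\neq0$, then $\theta(tz,\nu)\to\beta\phi_\rho(\nu)$ as $t\to\infty$.
\item[(iii)] If $f$ is concave, then $\theta\le\theta_{\rm flat}$. Equality holds if $\rho=\chi_{B_1}/|B_1|$, $W^\infty=|\cdot|$ and $z$ is parallel to $\nu$.
\item[(iv)] For $d=2$ and any $f,\rho$, the ratio $\theta(e_1,e_2)/\theta_{\rm flat}(e_1,e_2)$ can be made arbitrarily small by taking a suitable norm as $W$.
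\item[(v)] $\theta(tz,\nu)/t\to\alpha W^\infty(z\odot\nu)$ as $t\to0^+$.
\end{enumerate}
\end{prop}

With a lower order term we also obtain convergence of minimum problems.

\begin{cor}\label{cor:min}
Let $g\in L^1(\Omega;\R^d)$, $G_\e(u):=F_\e(u)+\int_\Omega|u-g|\dd x$ and $G(u):=F(u)+\int_\Omega|u-g|\dd x$. Then $\inf G_\e\to\min G$. If $G_\e(u_\e)-\inf G_\e\to0$, a subsequence of $(u_\e)$ converges in measure to a minimizer of $G$.
\end{cor}

\section{Compactness}\label{sec:comp}

As in \cite{BDM,SS}, we isolate the region where the argument of $f$ is not small. Given $u_\e\in W^{1,1}(\Omega;\R^d)$, let $\mu_\e(E)$ be the expression \eqref{eq:Fe} for $u_\e$, with the outer integral restricted to $E\subset\Omega$. We write $A^s:=\{x\in\Omega:\dist(x,A)<s\}$.

\begin{prop}\label{prop:comp}
Let $\alpha'\in[\alpha/2,\alpha)$. There is a finite family $\B_\e$ of balls of radius $3\e$ such that, for every open $A\subset\Omega$,
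\begin{gather}
\|\{B\in\B_\e:B\cap A\ne\emptyset\}\|\le C_{\alpha'}\,\mu_\e(A^{4\e}),\label{eq:count}\\
\alpha'\int_{A\sm U(\B_\e)}W(\E u_\e)\dd x\le\mu_\e(A^\e)\qquad\text{if }\dist(A,\partial\Omega)\ge\e.\label{eq:good}
\end{gather}
Moreover $\int_{\Omega\sm U(\B_\e)}W(\E u_\e)\dd x\le CF_\e(u_\e)$. The constants do not depend on $\e$ or $u_\e$.
\end{prop}

\begin{proof}
Choose $t_0>0$ with $f(t)\ge\alpha't$ on $[0,t_0]$, and let $t_\e(x)$ be the argument of $f$ in \eqref{eq:Fe}. Let $\{x_i\}$ be a maximal $r_\rho\e$-separated subset of $\Omega$. The sets $P_i:=B_{r_\rho\e}(x_i)\cap\Omega$ cover $\Omega$ with bounded overlap, and $|P_i|\ge c\e^d$ because $\Omega$ is Lipschitz. Call $x_i$ \emph{heavy} if $\int_{P_i}W(\E u_\e)\dd x>c_1\e^{d-1}$.

Each ball $B_\e(x)$ meets a bounded number of sets $P_i$. We can therefore fix $c_1=c_1(t_0)>0$ so that $t_\e(x)\le t_0$ unless $B_{2\e}(x)$ contains a heavy point. Let $\B_\e:=\{B_{3\e}(x_i):x_i\text{ heavy}\}$.

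If $x_i$ is heavy, then $t_\e\ge cc_1$ on $P_i$, since $\rho\ge c$ on $B_{2r_\rho}$. Thus $\mu_\e(P_i)\ge cf(cc_1)\e^{d-1}$, and \eqref{eq:count} follows by bounded overlap.

If $y\notin U(\B_\e)$, then $t_\e\le t_0$ on $B_\e(y)\cap\Omega$. By Fubini's theorem and $m_\e\ge1$,
\[
\mu_\e(A^\e)\ge\frac{\alpha'}\e\int_{A^\e\cap\{t_\e\le t_0\}}t_\e\dd x\ge\alpha'\int_{A\sm U(\B_\e)}W(\E u_\e(y))\int_\Omega\rho_\e(x-y)\dd x\dd y .
\]
The inner integral is always at least $c$, and it equals $1$ if $\dist(y,\partial\Omega)\ge\e$. This proves the other two estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(i)}]
Take $\alpha'=\alpha/2$ and $\overline u_\e:=u_\e\chi_{\Omega\sm U(\B_\e)}$. Up to an $\hd$-null set, $J_{\overline u_\e}$ lies on the boundaries of the balls of $\B_\e$. Also $|U(\B_\e)|\le C\e F_\e(u_\e)$. So Proposition~\ref{prop:comp} gives the first claim. The second follows from (G4), since $|\overline u_\e|\le|u_\e|$ and we may take $\lambda_{\overline u_\e}=|\E\overline u_\e|\Ld+\hd\res J_{\overline u_\e}$.
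\end{proof}

\section{Estimate from below of the $\Gamma$-limit}\label{sec:below}

In this section $\e$ runs through a sequence tending to $0$, $u_\e\to u$ in measure, and $F_\e(u_\e)$ has a finite limit. A sequence that converges in measure satisfies $\sup_\e\int_\Omega\psi(|u_\e|)\dd x<\infty$ for some $\psi$ as in (G4). Hence $u\in GBD(\Omega)$, by Theorem~\ref{thm:main}(i). Passing to a subsequence, we assume that $\mu_\e$ converges weakly$^*$ in $\Omega$ to a measure $\mu$. Then $\mu(\Omega)\le\lim F_\e(u_\e)$.

In Sections \ref{sec:bulk} and \ref{sec:surf}, $W$ has linear growth.

\subsection{Estimate from below of the bulk and Cantor terms}\label{sec:bulk}

\begin{prop}\label{prop:bulk}
We have $\mu\ge\alpha\Lambda_u$.
\end{prop}

\begin{proof}
Fix $\alpha'\in[\alpha/2,\alpha)$, $\kappa\in(0,1)$ and $N\in\N$, and set $K:=C_0^NC_{\alpha'}$. Choose $\delta>0$ with $2K\delta\le\delta_0(d,\kappa)$. We also take $\delta$ so small that every family with $\|\B\|\le2K\delta r^{d-1}$ has radii at most $r/2$ and satisfies $|U(\B)|<|B_{\kappa r}|$. In this proof $C$ depends only on $d$, $W$ and $\alpha$.

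\textbf{Step 1: balls with small energy.} Let $D=B_r(x_0)\subset\subset\Omega$ satisfy $\mu(\overline D)\le\delta r^{d-1}$, and let $D'=B_{\kappa r}(x_0)$. We claim that there is a family $\B_D$ with $\|\B_D\|\le K\mu(\overline D)$ and
\begin{equation}\label{eq:ball}
\Lambda_u\big(D'\sm U(2\B_D)\big)\le\frac{\mu(\overline D)}{\alpha'}+\frac CN\big(\mu(\overline D)+|D|\big).
\end{equation}

Let $\B_\e^0$ consist of the balls of $\B_\e$ that meet $D$. By Proposition~\ref{prop:comp},
\begin{equation}\label{eq:start}
\limsup_{\e\to0}\|\B^0_\e\|\le C_{\alpha'}\mu(\overline D),\qquad\limsup_{\e\to0}\int_{D\sm U(\B_\e^0)}W(\E u_\e)\dd x\le\frac{\mu(\overline D)}{\alpha'}.
\end{equation}
For $k=0,\dots,N-1$ we apply Lemma~\ref{lem:fill}, always to the same function $u_\e$, with the family $\B_\e^k$ and the measure $|\E u_\e|\Ld\res(D\sm U^k_\e)$, where $U_\e^k:=U(\B_\e^k)$. We call the resulting family $\B^{k+1}_\e$ and the resulting function $v_\e^k$. The choice of $\delta$ allows this for small $\e$, since $\|\B_\e^k\|\le C_0^k\|\B^0_\e\|$. The sets $U_\e^k$ increase with $k$, and
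\[
|Ev_\e^k|(D'\cap U_\e^{k+1})\le C_0\int_{D\cap U_\e^{k+1}\sm U_\e^k}|\E u_\e|\dd x .
\]
The domains of integration on the right are disjoint. So for some $k=k(\e)$ the integral is at most $\frac1N\int_{D\sm U^0_\e}|\E u_\e|\dd x$. Let $v_\e:=v_\e^{k}$ for this $k$.

By Lemma~\ref{lem:balls}(i), $Ev_\e=\E u_\e\Ld$ on $D'\sm U_\e^{k+1}$. Since $c|M|-C\le W(M)\le C|M|$, we obtain
\begin{equation}\label{eq:filled}
W(Ev_\e)(D')\le\Big(1+\frac CN\Big)\int_{D\sm U_\e^0}W(\E u_\e)\dd x+\frac CN|D| .
\end{equation}
In particular $|Ev_\e|(D')$ is bounded.

Lemma~\ref{lem:balls}(ii), applied to $(\B^N_\e)$, gives a family $\B_D$ with $\|\B_D\|\le K\mu(\overline D)$. Along a subsequence, $v_\e\to u$ in measure on $D'\sm U(\B_D)$, and this set has positive measure. By (B), a further subsequence converges in $L^1(D')$ to some $v\in BD(D')$, with $v=u$ a.e.\ in $D'\sm U(\B_D)$. By Lemma~\ref{lem:balls}(i) and lower semicontinuity,
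\[
\Lambda_u(D'\sm U(2\B_D))=\Lambda_v(D'\sm U(2\B_D))\le W(Ev)(D')\le\liminf_{\e\to0}W(Ev_\e)(D').
\]
Together with \eqref{eq:start} and \eqref{eq:filled}, this proves \eqref{eq:ball}.

\textbf{Step 2: covering.} For $\Lambda_u$-a.e.\ $x$ there are arbitrarily small $r$ with
\begin{equation}\label{eq:fine}
\mu(\overline B_r(x))\le\delta r^{d-1},\qquad\Lambda_u(B_{\kappa r}(x))\ge\kappa^{d+1}\Lambda_u(\overline B_r(x)).
\end{equation}
Indeed, the first inequality holds for all small $r$ by \eqref{eq:dens}, as $\Lambda_u$ is diffuse. If the second fails for all small $r$, then $\Lambda_u(B_{\kappa r}(x))\le\kappa^{d+1}\Lambda_u(B_r(x))$ for small $r$, by approximating $r$ from below. Iteration gives $\Lambda_u(B_r(x))=O(r^{d+1})$, which happens only on a $\Lambda_u$-null set.

Let $A\subset\Omega$ be open and $r_0>0$. By the Vitali--Besicovitch theorem, $\Lambda_u$-almost all of $A$ is covered by disjoint closed balls $\overline D_l\subset A$ that satisfy \eqref{eq:fine} and have radii less than $r_0$. The family $\B:=\bigcup_l2\B_{D_l}$ has radii at most $r_0$, and $\|\B\|\le2^{d-1}K\mu(\Omega)$. Summing \eqref{eq:ball} we get
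\[
\kappa^{d+1}\Lambda_u(A)-\Lambda_u(\Omega\cap U(\B))\le\frac{\mu(A)}{\alpha'}+\frac CN\big(\mu(A)+|A|\big).
\]
As $r_0\to0$, the second term on the left tends to $0$ by Lemma~\ref{lem:balls}(iii). We then let $N\to\infty$, $\kappa\to1$ and $\alpha'\to\alpha$. This gives $\mu(A)\ge\alpha\Lambda_u(A)$ for open $A$, and hence for all Borel sets.
\end{proof}

\subsection{Estimate from below of the surface term}\label{sec:surf}

We first show that convergence in measure is enough to restore the boundary condition in \eqref{eq:theta}.

\begin{lem}\label{lem:glue}
Let $T_k\to\infty$, and let $w_k:\R^d\to\R^d$ be Lipschitz maps with $w_k(T_k\,\cdot)\to w$ in measure on $Q_1^\nu$. Then, for all $z\in\R^d$ and $\delta\in(0,\frac12)$,
\[
\theta(z,\nu)\le\liminf_{k\to\infty}\frac{H(w_k,Q^\nu_{T_k})}{T_k^{d-1}}+C\delta+\frac C\delta\int_{Q_1^\nu}\min\{|w-u_{z,\nu}|,1\}\dd x,
\]
where $C$ depends only on $d$, $f$, $\rho$ and $W$.
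\end{lem}

\begin{proof}
If $B$ is a unit ball and $g$ is Lipschitz, then
\begin{equation}\label{eq:trunc}
\min\Big\{1,\int_B(|g|+|\E g|)\dd x\Big\}\le C\min\Big\{1,\int_B|\E g|\dd x\Big\}+C\int_B\min\{|g|,1\}\dd x .
\end{equation}
To see this, take a rigid motion $a$ with $\int_B|g-a|\le C\int_B|\E g|$. By \eqref{eq:affine}, $|a|\ge c\sup_B|a|$ on half of $B$. Hence $\min\{1,\int_B|a|\}\le C\int_B\min\{|a|,1\}$, and \eqref{eq:trunc} follows from the triangle inequality.

Write $T=T_k$, $Q_t=Q_t^\nu$ and $g=w_k-v_{z,\nu}$, and set
\[
b(x):=\chi_{\{|\langle x,\nu\rangle|<2\}}+\min\Big\{1,\int_{B_1(x)}|\E w_k|\dd y\Big\}+\int_{B_1(x)}\min\{|g|,1\}\dd y .
\]
Cover $B_1$ by finitely many balls $B_{r_\rho}(y_l)$ with $y_l\in B_1$. The middle term is then at most $C\sum_lf\big(\rho*W^\infty(\E w_k)(x+y_l)\big)$. Therefore
\begin{equation}\label{eq:b}
\int_{Q_{T-4}}b\dd x\le C\Big(T^{d-1}+H(w_k,Q_T)+\int_{Q_T}\min\{|g|,1\}\dd x\Big).
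\end{equation}
For large $k$, averaging gives $t\in((1-\delta)T,T-8)$ such that the layer $R:=Q_{t+4}\sm Q_{t-2}$ satisfies $\int_Rb\le\frac C{\delta T}\int_{Q_{T-4}}b$.

Let $\varphi$ be a Lipschitz cut-off function with $\varphi=1$ on $Q_t$, $\varphi=0$ outside $Q_{t+2}$ and $|\nabla\varphi|\le1$. Then $v:=v_{z,\nu}+\varphi g$ is admissible in \eqref{eq:theta}. We estimate the integrand of $H(v,\cdot)$ in three regions.
\begin{itemize}
\item In $Q_{t-2}$ it coincides with that of $w_k$.
\item In $Q_T\sm Q_{t+4}$ it coincides with that of $v_{z,\nu}$, which is at most $\beta\chi_{\{|\langle x,\nu\rangle|<2\}}$. The contribution is at most $C\delta T^{d-1}$.
\item In $R$ it is at most $Cb$. This is clear if $|\langle x,\nu\rangle|<2$. Otherwise $v_{z,\nu}$ is constant on $B_1(x)$, so there $\E g=\E w_k$ and $|\E v|\le|g|+|\E g|$, and \eqref{eq:trunc} applies.
\end{itemize}
Thus $H(v,Q_T)\le H(w_k,Q_T)+C\delta T^{d-1}+\frac C{\delta T}\int_{Q_{T-4}}b$. We divide by $T^{d-1}$, use \eqref{eq:b}, and let $k\to\infty$.
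\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:theta}{\rm(i)--(iv)}]
Let $(T,v)$ be admissible for $\theta(z,\nu)$. We denote by $\hat v$ the map obtained by repeating $v-v_{z,\nu}$ periodically along $\Pi^\nu$, with cell $Q_T^\nu$, and adding $v_{z,\nu}$. The integrand of $H(\hat v,\cdot)$ is periodic, coincides with that of $v$ in $Q^\nu_T$, and vanishes for $|\langle x,\nu\rangle|\ge T/2$.

\emph{Continuity.} Let $(T,v)$ be admissible for $\theta(z',\nu')$, and apply Lemma~\ref{lem:glue} with $w_k=\hat v$ and $w=u_{z',\nu'}$. Taking the infimum over $(T,v)$ we find
\[
\theta(z,\nu)\le\hd(Q_1^\nu\cap\Pi^{\nu'})\,\theta(z',\nu')+C\delta+\frac C\delta\int_{Q^\nu_1}\min\{|u_{z',\nu'}-u_{z,\nu}|,1\}\dd x .
\]
The same holds with the two pairs exchanged. Since $\theta\le4\beta$, as the choice $v=v_{z,\nu}$ shows, $\theta$ is continuous.

\emph{Upper bounds.} Apply Lemma~\ref{lem:glue} with $w_k=v_{z,\nu}(\cdot/\sigma)$, where $\sigma>0$, and let $\delta\to0$. With $q_\sigma:=q(\cdot/\sigma)$ this gives
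\begin{equation}\label{eq:flat}
\theta(z,\nu)\le\int_\R f\big(W^\infty(z\odot\nu)\,(\rho^\nu*q_\sigma')(t)\big)\dd t .
\end{equation}
Here $\rho^\nu*q'_\sigma$ is a probability density supported in an interval of length $\phi_\rho(\nu)+2\sigma$, and it tends to $\rho^\nu$ in $L^1$ as $\sigma\to0$. The upper bound in (i) follows. If $f$ is concave, it is Lipschitz, and we also get $\theta\le\theta_{\rm flat}$.

\emph{Lower bounds.} We average on thin cylinders, as in \cite{SS}. Given $\beta'\in(0,\beta)$, choose $c'>0$ with $f(t)\ge f_0(t):=\min\{c't,\beta'\}$. Let $I=x_0+[0,\ell]\xi$ be a segment in $S$, with $|\xi|=1$ and $\langle\xi,\nu\rangle\ne0$. By lower semicontinuity, $\rho$ has a positive lower bound on $I+\Delta$ for a small $(d-1)$-dimensional ball $\Delta\subset\Pi^\xi$.

For $(T,v)$ admissible and $y\in\R^d$ we then have $\rho*W^\infty(\E\hat v)(y+t\xi)\ge\int_{t-\ell}^tn(s)\dd s$, where
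\[
n(s):=c_I\fint_\Delta|\langle\E\hat v(y-x_0-y'+s\xi)\xi,\xi\rangle|\dd y'
\]
and $c_I>0$ depends only on $I$, $\rho$ and $W$. Along each line parallel to $\xi$, the function $\langle\hat v,\xi\rangle$ takes both values $0$ and $\langle z,\xi\rangle$. So $\int_\R n\ge m:=c_I|\langle z,\xi\rangle|$, and by decreasing $n$ we may assume equality.

Then $G(t):=\int_{t-\ell}^tn$ satisfies $0\le G\le m$ and $\int_\R G=\ell m$. By concavity, $\int_\R f_0(G)\ge\ell f_0(m)$. The prism $(Q_T^\nu\cap\Pi^\nu)+\R\xi$ is a periodicity cell for $\hat v$. Integrating over it we obtain
\begin{equation}\label{eq:chord}
\theta(z,\nu)\ge\ell\,|\langle\xi,\nu\rangle|\,f_0\big(c_I|\langle z,\xi\rangle|\big).
\end{equation}
Take $I=[0,r_\rho]\xi$, with $|\langle\xi,\nu\rangle|\ge1/\sqrt2$ and $|\langle z,\xi\rangle|\ge|z|/\sqrt2$. Then $c_I$ can be chosen independent of $\xi$, and the lower bound in (i) follows. Since $S$ is open and convex, for $z\neq0$ the supremum of $\ell|\langle\xi,\nu\rangle|$ over the segments with $\langle z,\xi\rangle\ne0$ is $\phi_\rho(\nu)$. So \eqref{eq:chord} also gives $\liminf_{t\to\infty}\theta(tz,\nu)\ge\beta'\phi_\rho(\nu)$, which proves (ii).

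\emph{Equality in {\rm(iii)}.} Write $x=(x',t)\in\Pi^\nu\times\R$, and let $(T,v)$ be admissible. On a.e.\ line parallel to $\nu$ the integral of $|\E v|$ is at least $|z|$. Choose $0\le n\le|\E v|$ with integral exactly $|z|$ on a.e.\ such line. For fixed $x'$, the functions $G(t):=\rho*n(x',t)$ and $G_0:=|z|\rho^\nu$ both have integral $|z|$. For any $E\subset\R$ of measure $\ell$,
\[
\int_EG\dd t\le\frac{|z|}{|B_1|}\int_{\{|y'|<1\}}\min\Big\{\ell,2\sqrt{1-|y'|^2}\Big\}\dd y'=\int_{-\ell/2}^{\ell/2}G_0\dd t .
\]
With $E=\{G>s\}$ this gives $\int(G-s)^+\le\int(G_0-s)^+$. Equivalently, $\int\min\{G,s\}\ge\int\min\{G_0,s\}$ for all $s>0$. The concave function $f$ is a positive superposition of the functions $\min\{\cdot,s\}$, so $\int f(G)\ge\int f(G_0)=\theta_{\rm flat}(z,\nu)$. As $G$ vanishes for $|t|\ge T/2$, it remains to integrate in $x'$.

\emph{Proof of {\rm(iv)}.} Let $W(M)=|M_{12}|+\frac1k(|M_{11}|+|M_{22}|)$. Then $\theta_{\rm flat}(e_1,e_2)$ is positive and independent of $k$. For $T\ge8$, take a Lipschitz function $g$ with $g(t)=t$ for $|t|\le\frac T2-2$ and $g(t)=0$ for $|t|\ge\frac T2-1$. The map
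\[
v(x):=\big(q(x_2),\,-q'(x_2)g(x_1)\big)
\]
is admissible, and $2(\E v)_{12}=q'(x_2)(1-g'(x_1))$ vanishes for $|x_1|<\frac T2-2$. Outside the set $\{|x_1|>\frac T2-3,\ |x_2|<2\}$ the integrand of $H$ is thus at most $C_T/k$. Hence $\theta(e_1,e_2)\le24\beta/T+C_T/k$. We choose first $T$ and then $k$ large.
\end{proof}

\begin{prop}\label{prop:surf}
We have $\mu\ge\theta([u],\nu_u)\,\hd\res J_u$.
\end{prop}

\begin{proof}
The sets $J^t_u$, $t>0$, are rectifiable and have finite measure. By the differentiation theorem for measures along cubes (see \cite[Chapter 1]{FL}), it suffices to prove that
\[
m:=\liminf_{r\to0}r^{1-d}\mu\big(\overline{Q^\nu_r(x_0)}\big)\ge\theta(z,\nu)
\]
for $x_0\in J_u$, where $z=[u](x_0)$ and $\nu=\nu_u(x_0)$. We may assume that $m<\infty$.

By a diagonal argument we find $r_k\to0$ and $\e_k$, with $T_k:=r_k/\e_k\to\infty$, such that
\[
\limsup_{k\to\infty}r_k^{1-d}\mu_{\e_k}(Q^\nu_{r_k}(x_0))\le m
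\]
and the maps $w_k(y):=u_{\e_k}(x_0+\e_ky)-u^-(x_0)$ satisfy $w_k(T_k\,\cdot)\to u_{z,\nu}$ in measure on $Q_1^\nu$. A change of variables gives
\[
\mu_{\e_k}(Q^\nu_{r_k}(x_0))=\e_k^{d-1}\int_{Q^\nu_{T_k}}f(g_k)\dd y,\qquad g_k:=\rho*\big(\e_kW(\E w_k/\e_k)\big).
\]

Fix $s\in(0,1)$. By Dini's theorem $W(tM)/t\to W^\infty(M)$ uniformly on the unit sphere, so $sW^\infty\le W+C_s$. Choose Lipschitz maps $\tilde w_k$ on $\R^d$ within distance $\e_k$ of $w_k$ in $W^{1,1}(Q^\nu_{T_k+2})$. Then
\[
\rho*W^\infty(s^2\E\tilde w_k)\le s(g_k+C_s\e_k)\quad\text{in }Q^\nu_{T_k}.
\]
At each point the right-hand side is either at most $g_k$, or at most $C_s'\e_k$. Since $f$ is non-decreasing and $f(t)\le Ct$, we deduce
\[
T_k^{1-d}H(s^2\tilde w_k,Q^\nu_{T_k})\le r_k^{1-d}\mu_{\e_k}(Q^\nu_{r_k}(x_0))+C_s''r_k .
\]
Lemma~\ref{lem:glue} yields $\theta(s^2z,\nu)\le m$. We let $s\to1$ and use the continuity of $\theta$.
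\end{proof}

\subsection{Proof of the $\Gamma$-liminf inequality}

\begin{prop}\label{prop:lower}
In both cases {\rm(ii)} and {\rm(iii)} of Theorem~\ref{thm:main}, $F(u)\le\lim F_\e(u_\e)$.
\end{prop}

\begin{proof}
If $W$ has linear growth, this follows from Propositions \ref{prop:bulk} and \ref{prop:surf}, because $\Lambda_u(J_u)=0$.

Let $W$ be superlinear, and set $W_k(M):=\min_N\{W(N)+k|M-N|\}$. These functions are convex, satisfy \eqref{eq:W}, and increase to $W$. Moreover $k|M|-C_k\le W_k(M)\le k|M|$, so $W_k^\infty=k|\cdot|$. By \eqref{eq:theta}, the corresponding surface densities satisfy $\theta_k(z,\nu)=\theta_1(kz,\nu)$. Since $W\ge W_k$, the case of linear growth gives
\[
\lim_{\e\to0}F_\e(u_\e)\ge\alpha\int_\Omega W_k(\E u)\dd x+\alpha k|E^cu|(\Omega)+\int_{J_u}\theta_1(k[u],\nu_u)\dd\hd
\]
for every $k$. Hence $E^cu=0$, that is, $u\in GSBD(\Omega)$. We let $k\to\infty$ and conclude by Fatou's lemma and Proposition~\ref{prop:theta}(ii).
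\end{proof}

\section{Estimate from above of the $\Gamma$-limit}\label{sec:above}

The two propositions below hold for $F''$ in \eqref{eq:Fpp} with convergence in measure and, if $u\in L^1(\Omega;\R^d)$, also with convergence in $L^1$.

\begin{prop}\label{prop:uplin}
If $W$ has linear growth and $u\in GBD(\Omega)$, then $F''(u)\le F(u)<\infty$.
\end{prop}

\begin{proof}
Finiteness follows from (G1)--(G3) and Proposition~\ref{prop:theta}(i). Let $\eta\in(0,1)$.

\textbf{Step 1: reduction to $BD$.} Take $v$ and $\B=\{B^1,B^2,\dots\}$ from Theorem~\ref{thm:lusin}. Let $v_k\in BD(\Omega)$ be equal to $0$ in $B^1\cup\dots\cup B^k$ and to $v$ elsewhere. The sets $R_k:=\Omega\cap\bigcup_{i>k}B^i$ decrease to an $\hd$-null set. Hence $|Ev|(R_k)+\int_{R_k}|v|\dd x\to0$.

We regard $F(v_k)$ as a measure on $\Omega$. It vanishes in the first $k$ balls. On their boundaries it is at most $C\eta$, because $\theta$ is bounded. On the rest of $U(\B)$ it is at most $C|Ev|(R_k)$. Elsewhere it agrees with $F(u)$, by Lemma~\ref{lem:balls}(i). So $F(v_k)\le F(u)+C\eta$ for large $k$.

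Moreover $v_k=u$ outside $U(\B)$ and, if $u\in L^1$,
\[
\|v_k-u\|_{L^1}\le\int_{\Omega\cap U(\B)}|u|\dd x+\int_{R_k}|v|\dd x .
\]
Since $F''$ is lower semicontinuous, we may assume from now on that $u\in BD(\Omega)$. We extend $u$ to a compactly supported function in $BD(\R^d)$ with $|Eu|(\partial\Omega)=0$.

\textbf{Step 2: flattening the jump.} For $x\in J_u$ let
\[
u_x:=u^-(x)+u_{[u](x),\nu_u(x)}(\cdot-x),\qquad\theta_x:=\theta([u](x),\nu_u(x))>0 .
\]
For $\hd$-a.e.\ $x\in J_u\cap\Omega$, the cubes $Q=Q_r^{\nu_u(x)}(x)$ satisfy, as $r\to0$,
\[
r^{-d}\int_Q|u-u_x|\dd y\to0,\qquad r^{1-d}\int_{J_u\cap Q}\theta([u],\nu_u)\dd\hd\to\theta_x .
\]
By Fubini's theorem there are then arbitrarily small $r$ with $|Eu|(\partial Q)=0$ and
\begin{gather*}
\int_Q|u-u_x|\dd y+\int_{\partial Q}|u-u_x|\dd\hd\le\eta\,\theta_xr^{d-1},\\
\theta_xr^{d-1}\le(1+\eta)\int_{J_u\cap Q}\theta([u],\nu_u)\dd\hd .
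\end{gather*}
Morse's covering theorem \cite[Chapter 1]{FL} gives finitely many such cubes $Q_l$, with disjoint closures contained in $\Omega$, such that $|Eu|(\Omega\cap J_u\sm\bigcup_lQ_l)<\eta$. Let $x_l$, $r_l$, $z_l$, $\nu_l$ be their centres, sides, jumps and normals, and let $\Sigma_l:=Q_l\cap(x_l+\Pi^{\nu_l})$.

Define $\tilde u:=u_{x_l}$ in $Q_l$ and $\tilde u:=u$ elsewhere. Then $\|\tilde u-u\|_{L^1}\le2\eta F(u)$, and
\[
E\tilde u=\gamma_1+\gamma_2+\sum_lz_l\odot\nu_l\,\hd\res\Sigma_l .
\]
Here $\gamma_1$ is the restriction of $\E u\,\Ld+E^cu$ to the complement of the cubes, and $\gamma_2$ collects the remaining jumps. Thus
\[
W(\gamma_1)\le\Lambda_u,\qquad|\gamma_2|(\overline\Omega)\le\eta(1+2F(u)).
\]

\textbf{Step 3: the recovery sequence for $\tilde u$.} For each $l$ choose $(T_l,v_l)$ admissible for $\theta(z_l,\nu_l)$ with $T_l^{1-d}H(v_l,Q^{\nu_l}_{T_l})\le(1+\eta)\theta_{x_l}$. Consider a grid of adjacent cubes $Q^{\nu_l}_{\e T_l}(y)$ with centres $y\in\Sigma_l$. We call \emph{tiles} those lying in $Q_l$ at distance larger than $2\e$ from $\partial Q_l$. With $\zeta_\e:=\e^{-d}\zeta(\cdot/\e)$, set
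\[
u_\e(x):=\begin{cases}u^-(x_l)+v_l\big(\frac{x-y}\e\big)&\text{in a tile }Q^{\nu_l}_{\e T_l}(y),\\ \zeta_\e*\tilde u(x)&\text{elsewhere.}\end{cases}
\]
The two expressions agree within distance $\e$ of the boundary of each tile. So $u_\e$ is Lipschitz, and $u_\e\to\tilde u$ in $L^1$.

Since $W\le W^\infty$, a tile contributes at most $\e^{d-1}H(v_l,Q^{\nu_l}_{T_l})$ to $F_\e(u_\e)$. All the tiles together contribute at most
\[
(1+\eta)\sum_l\theta_{x_l}r_l^{d-1}\le(1+\eta)^2\int_{J_u\cap\Omega}\theta([u],\nu_u)\dd\hd .
\]
The points outside the tiles and within distance $2\e$ of $\bigcup_l\Sigma_l$ form a set of measure $O(\e^2)$. They contribute $O(\e)$.

At any other $x\in\Omega$ we have $\E u_\e=\zeta_\e*(\gamma_1+\gamma_2)$ in $B_\e(x)$. By Jensen's inequality and the Lipschitz continuity of $W$, the argument of $f$ at $x$ is at most $\e(g_\e+g'_\e)$, where
\[
g_\e:=m_\e\,\rho_\e*\zeta_\e*\Lambda_u,\qquad g'_\e:=C\rho_\e*\zeta_\e*|\gamma_2| .
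\]
Choose $t_0>0$ with $f(t)\le(\alpha+\eta)t$ on $[0,2t_0]$. Since $f(t)\le Ct$, we have
\[
f(t+t')\le(\alpha+\eta)t+Ct'+Ct\chi_{\{t>t_0\}}\qquad\text{for }t,t'\ge0,
\]
with $C$ independent of $\eta$ and $t_0$. Now $\limsup\int_\Omega g'_\e\le C|\gamma_2|(\overline\Omega)$. Also $\limsup\int_\Omega g_\e\le\Lambda_u(\Omega)$, because $\Lambda_u(\partial\Omega)=0$. Finally $g_\e(x)\le C\e^{-d}\Lambda_u(B_{2\e}(x))$, so that
\[
\int_{\Omega\cap\{\e g_\e>t_0\}}g_\e\dd x\le C\Lambda_u\big(\{y:\Lambda_u(B_{4\e}(y))\ge ct_0\e^{d-1}\}\big).
\]
This tends to $0$ by \eqref{eq:dens}, since $\Lambda_u$ is diffuse.

Altogether $F''(\tilde u)\le F(u)+C\eta(1+F(u))$. We let $\eta\to0$ and use the lower semicontinuity of $F''$.
\end{proof}

In the superlinear case the density theorem of \cite{CC} does not apply, since $\E u$ need not belong to any $L^p$ with $p>1$. We construct the recovery sequence directly.

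\begin{prop}\label{prop:upsuper}
If $W$ is superlinear and $u\in GSBD(\Omega)$, then $F''(u)\le F(u)$.
\end{prop}

\begin{proof}
We may assume $F(u)<\infty$, so that $\hd(J_u)<\infty$. Fix $\sigma\in(0,1)$ and let $h:=\sigma\e$. The constants below do not depend on $\sigma$.

\textbf{Step 1: construction.} There is $b\in C_c^\infty(\R^d;\R^d)$ such that $B_{10h}(x+hb(x))\subset\Omega$ for all $x\in\overline\Omega$ and all small $h$. It is obtained by gluing the axes of the interior cones of the Lipschitz set $\Omega$ with a partition of unity, and multiplying by a large constant.

Let $\{x_i\}$ be a maximal $h$-separated subset of $\overline\Omega$. Let $(\varphi_i)$ be a smooth partition of unity on $\overline\Omega$, with $\varphi_i$ supported in $B_{2h}(x_i)$ and $|\nabla\varphi_i|\le C/h$. Put $y_i:=x_i+hb(x_i)$ and $B_i^*:=B_{10h}(y_i)$. These balls have bounded overlap. Call $i$ \emph{good} if $\cont(J_u\cap B_i^*)\le\tau(10h)^{d-1}$, and \emph{bad} otherwise. For bad $i$ we have $\hd(J_u\cap B_i^*)\ge ch^{d-1}$, and we set $a_i:=0$.

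For good $i$, let $M_i:=\fint_{B_i^*}\E u\dd x$ and $o_i:=\fint_{B_i^*}|\E u-M_i|\dd x$. Lemma~\ref{lem:rigid}, applied to $u(x)-M_ix$ with $Z=J_u$, gives an affine map $a_i$ with $\E a_i=M_i$ and
\begin{equation}\label{eq:ai}
|u-a_i|\le Cho_i\quad\text{in }B_i^*\text{, outside a set of measure at most }\tfrac14|B_h| .
\end{equation}
Define
\[
u_\e:=\sum_i\varphi_ia_i,\qquad D_\e:=\bigcup_{i\text{ bad}}B_{2h}(x_i).
\]

At a.e.\ $x\in\Omega$ the function $u$ is approximately continuous, $x$ is a Lebesgue point of $\E u$, and $\hd(J_u\cap B_s(x))=o(s^{d-1})$. Such an $x$ lies outside $D_\e$ for small $\e$, and $u_\e(x)\to u(x)$ by \eqref{eq:ai} and \eqref{eq:affine}. If $u\in L^1$, the same two estimates and Chebyshev's inequality give
\[
|u_\e(x)|\le Ch^{-d}\int_{B_{Ch}(x)\cap\Omega}(|u|+h|\E u|)\dd y .
\]
Then $(u_\e)$ is equi-integrable, and $u_\e\to u$ in $L^1$.

\textbf{Step 2: the bulk term.} Let $i,j$ be good with $|x_i-x_j|<4h$. For small $h$ we have $|y_i-y_j|\le8h$, so $B_{2h}(y_i)\subset B_j^*$. By \eqref{eq:ai} and \eqref{eq:affine}, $|a_i-a_j|\le Ch(o_i+o_j)$ on $B_{2h}(x_i)$. Now $\E u_\e=\sum_j\varphi_jM_j+\sum_j\nabla\varphi_j\odot(a_j-a_i)$ on $\Omega\sm D_\e$. It follows that, for $x\in\Omega\sm D_\e$ and every symmetric matrix $N$,
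\begin{equation}\label{eq:osc}
|\E u_\e(x)-N|\le C\fint_{B_{Ch}(x)\cap\Omega}|\E u-N|\dd y .
\end{equation}
With $N=\E u(x)$ this shows that $\E u_\e\to\E u$ a.e.

Let $\Phi(t):=W(tN_0)$ for a unit matrix $N_0$. By \eqref{eq:osc} with $N=0$, the doubling condition and Jensen's inequality, for $x\in\Omega\sm D_\e$ we have
\[
W(\E u_\e(x))\le C+C\,\Phi\Big(\fint_{B_{Ch}(x)\cap\Omega}|\E u|\dd y\Big)\le C+C\fint_{B_{Ch}(x)\cap\Omega}W(\E u)\dd y .
\]
The right-hand side is equi-integrable. Hence $g_\e:=\chi_{\Omega\sm D_\e}W(\E u_\e)$ converges to $W(\E u)$ in $L^1(\Omega)$, and so does $m_\e\,\rho_\e*g_\e$. We have
\begin{equation}\label{eq:split}
F_\e(u_\e)\le\frac1\e\int_\Omega f(\e\,m_\e\,\rho_\e*g_\e)\dd x+\frac\beta\e|D_\e+\e S| .
\end{equation}
By \eqref{eq:f} and Vitali's theorem, the first term tends to $\alpha\int_\Omega W(\E u)\dd x$.

\textbf{Step 3: the surface term.} By rectifiability there are disjoint compact sets $K_1,\dots,K_n\subset J_u$ and unit vectors $\nu_1,\dots,\nu_n$ with the following properties. Each $K_j$ lies in the graph of a $\sigma$-Lipschitz function over $\Pi^{\nu_j}$. On $K_j$ we have $|\nu_u-\nu_j|\le\sigma$, up to orientation. The union $K$ of the $K_j$ satisfies $\hd(J_u\sm K)\le\sigma^d$.

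There are at most $C\sigma^dh^{1-d}=C\sigma\e^{1-d}$ bad indices with $B_i^*\cap K=\emptyset$. They contribute at most $C\sigma\e$ to $|D_\e+\e S|$.

The other bad indices contribute a subset of $\bigcup_j(K_j+B_{Ch}+\e S)$. The $j$-th of these sets meets each line parallel to $\nu_j$ in a set of diameter at most $\e(\phi_\rho(\nu_j)+C\sigma)$. Its projection on $\Pi^{\nu_j}$ lies in the $C\e$-neighbourhood of the projection of $K_j$, which is compact and has measure at most $\hd(K_j)$. Since $\phi_\rho$ is even and Lipschitz, we get
\[
\limsup_{\e\to0}\frac{|D_\e+\e S|}\e\le\int_{J_u}\phi_\rho(\nu_u)\dd\hd+C\sigma\big(1+\hd(J_u)\big).
\]
We insert this in \eqref{eq:split} and let $\sigma\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:min}]
Part (i) was proved in Section~\ref{sec:comp}. Parts (ii)--(iv) follow from Propositions \ref{prop:lower}, \ref{prop:uplin} and \ref{prop:upsuper}.

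By Fatou's lemma and part (iv), $G_\e$ $\Gamma$-converges to $G$ in measure. Since $\inf G_\e\le G_\e(0)=\|g\|_{L^1}$, almost minimizers are precompact in measure, by part (i) with $\psi(s)=s$. The corollary follows from the fundamental theorem of $\Gamma$-convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:theta}{\rm(v)}]
The upper bound follows from \eqref{eq:flat} and dominated convergence. For the lower bound fix $z\ne0$ and $s>0$, and let $u_t(x):=tz\lfloor s\langle x,\nu\rangle/t\rfloor$. As $t\to0^+$, we have $u_t\to s\langle x,\nu\rangle z$ uniformly and $t\,\hd(J_{u_t}\cap\Omega)\to s|\Omega|$. Being a $\Gamma$-limit, $F$ is lower semicontinuous, so
\[
\alpha W(sz\odot\nu)\,|\Omega|\le\liminf_{t\to0^+}F(u_t)=s\,|\Omega|\liminf_{t\to0^+}\frac{\theta(tz,\nu)}t .
\]
We divide by $s|\Omega|$ and let $s\to\infty$.
\end{proof}

\end{document}
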